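\documentclass[10pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\cov}{\vartriangleleft}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\Pow}{\mathsf{Pow}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\sat}{\mathcal{S}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\ep}{\varepsilon}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{rmk}[subsection]{Remark}
\newenvironment{remark}{\begin{rmk}\rm}{\end{rmk}}

\newcommand{\proof}{{\noindent \bf Proof. }}
\newcommand{\enproof}{$\Box$\medskip}

\begin{document}
\title{On the logic of set-presented formal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Curi showed that constructive set theory cannot prove a non-trivial Boolean formal space to be set-presented, nor a De Morgan one that meets a decidability condition. We extend this to every law that is not intuitionistically valid. There is a model of CZF with the regular extension axiom, the presentation axiom, full separation and the generalised uniformity principle in which each non-trivial set-presented formal space satisfies exactly the theorems of intuitionistic predicate logic. For propositional laws the same holds of compact spaces and of proper spaces. We also find the exact strength of the De Morgan case, and settle for set theory a suggestion of Coquand on Dedekind--MacNeille completions.
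\end{abstract}

\noindent \textit{Key words}: Formal spaces, locales, constructive set theory, intermediate logics, Kripke models, uniformity principle, independence results.

\medskip

\noindent \textit{MSC (2020)}: 03F50, 03E70, 03B55, 06D22.

\section{{\normalsize Introduction}}

In a topos, a locale can always be traded for one whose opens obey stronger logical laws. The regular opens form a dense Boolean sublocale. Every locale is a quotient of a Boolean one, which is the localic form of Barr's theorem \cite{Barr,FS79}. A compact regular locale has a Gleason cover, which is compact and satisfies De Morgan's law \cite{J80}.

In constructive set theory (CZF) and constructive type theory (CTT) powersets are not available, and locales are replaced by \emph{formal spaces}. Much of the theory is then confined to the \emph{set-presented} spaces, which in the presence of the regular extension axiom REA are the inductively generated ones \cite{A,CSSV}. These are the spaces for which limits are known to exist, and over which one builds Heyting-valued models of CZF \cite{G1}. It is natural to ask which logical laws such a space can be shown to satisfy.

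Negative answers have been given for two laws. The double-negation space cannot be proved set-presented in CTT \cite{CSSV} or in CZF \cite{G1}; an earlier result of this kind is in \cite{Gra}. Curi \cite[Theorem 4.4]{Curi} proved the same for every non-trivial Boolean space, and for every non-trivial De Morgan space in which it is decidable whether a basic open is empty. His theorem applies to all extensions of CZF or CTT that are compatible with the generalised uniformity principle GUP, among them CZF+REA+PA+Sep (PA is the presentation axiom, Sep is full separation). He also showed that these systems cannot produce a non-trivial De Morgan space that is compact, is open, or has a point.

In this paper we answer the question for all laws. Write CZF$^\sharp$ for the theory CZF+REA+PA+Sep+GUP. We prove that \emph{for a first-order sentence $\varphi$, CZF$^\sharp$ proves that some non-trivial set-presented formal space satisfies $\varphi$ if and only if $\varphi$ is a theorem of intuitionistic logic} (Theorem \ref{main} and Corollary \ref{iff}). One model serves for all $\varphi$ and all spaces. Open spaces may replace set-presented ones. If $\varphi$ is propositional, so may compact spaces, proper spaces and spaces with a point, and here the restriction on $\varphi$ is necessary. In particular Barr's theorem is unprovable in CZF$^\sharp$, already for the one-point space.

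We then return to the two original laws. The decidability condition in Curi's theorem is unnecessary, in set theory and in type theory. Over CZF, a non-trivial set-presented (or compact) De Morgan space exists if and only if the $\neg\neg$-stable truth values form a set. By a theorem of Rathjen \cite{R12}, this is proof-theoretically as strong as the powerset axiom.

The main theorem cannot be obtained from GUP alone. That principle excludes every propositional law that lies in no consistent logic with the disjunction property, but it is compatible with Rose's law, which is not intuitionistically provable. A similar contrast appears for Coquand's suggestion, reported and partly confirmed in \cite{Curi}, that Dedekind--MacNeille coverings cannot be proved set-presented. We show that it is correct for CZF$^\sharp$, and false for another extension of CZF+GUP.

Our model is a variation on Lubarsky's class-sized Kripke model of CZF+Sep \cite{L05}, whose nodes are the ordinals and whose sets are eventually constant. The treatment of Separation and Subset Collection follows his ideas. We replace the chain of ordinals by a product of class many trees of unbounded width, and let each set depend on only a set of the factors. Two other lines of work are close to ours. De Jong and Escard\'o \cite{dJE} showed in univalent foundations that a non-trivial complete poset can be small only if the type of $\neg\neg$-stable propositions is small. Theorem \ref{exact} is in the same spirit, but assumes smallness only of a presentation. Passmann proved that the propositional logic of IZF and the first-order logic of CZF are intuitionistic \cite{P20,P22}. In our terms, results of that type concern the one-point space.

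The paper is organized as follows. Section \ref{prelim} fixes the terminology. The model is built in Section \ref{model}, and the main theorem is proved in Section \ref{laws}. Sections \ref{DeM} and \ref{scope} treat De Morgan spaces and the reach of GUP, and Section \ref{DMC} treats Dedekind--MacNeille completions. Unprovability statements assume the consistency of ZFC. Except in Proposition \ref{nodec}, we deal with set theory only.

\section{{\normalsize Preliminaries}}\label{prelim}

For CZF, REA and PA we refer to \cite{AR}. Recall that Subset Collection yields \emph{Fullness}: for sets $x,y$ there is a set of total relations from $x$ to $y$ such that every total relation from $x$ to $y$ includes one of them. The generalised uniformity principle is the scheme
\[(\forall x)(\exists y\in I)\theta(x,y)\to(\exists y\in I)(\forall x)\theta(x,y)\qquad\textbf{(GUP)},\]
where $I$ is any set. As in \cite{Curi}, CZF$^*$ and CTT$^*$ denote arbitrary extensions of CZF and CTT that are consistent with GUP.

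A \emph{formal space} is a set $S$ with a class relation $a\cov U$, between elements and subsets of $S$, such that $\sat U\equiv\{a\in S:a\cov U\}$ is always a set and
\begin{itemize}
\item[$i.$] if $a\in U$ then $a\cov U$;
\item[$ii.$] if $a\cov U$ and $U\cov V$ then $a\cov V$;
\item[$iii.$] if $a\cov U$ and $a\cov V$ then $a\cov U\downarrow V$.
\end{itemize}
Here $U\cov V$ means $U\subseteq\sat V$, and $U\downarrow V$ is the set of all $b$ such that $b\cov\{a\}$ and $b\cov\{a'\}$ for some $a\in U$, $a'\in V$. Since $\cov$ is given by a formula with parameters, general statements about formal spaces are schemes. The space is \emph{trivial} if $S\cov\emptyset$.

The subsets $U$ with $\sat U=U$ form a class-frame $Sat(S)$. Meets of sets of elements are intersections, joins are given by $\sat(\bigcup_j U_j)$, and $a\in U\to V$ iff every $b\in U$ with $b\cov\{a\}$ lies in $V$. We put $U^*\equiv\sat U\to\sat\emptyset$. The class of \emph{truth values} is $\Omega\equiv\Pow(\{0\})$. It is the frame of the \emph{one-point space}, where $S=\{0\}$ and $\cov$ is membership. For any space $S$ and $p\in\Omega$, put
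\[U_p\equiv\{a\in S:0\in p\}.\]

Laws are sentences of first-order logic without equality or function symbols. A \emph{structure} in $S$ consists of an inhabited set $D$ and a function $D^n\to Sat(S)$ for each $n$-ary predicate letter. The operations of $Sat(S)$ give a value $\val{\psi(\vec d)}$ to each formula with parameters from $D$. We say that $S$ \emph{satisfies} $\varphi$ if $\val\varphi=S$ in every structure. Every space satisfies the theorems of intuitionistic logic. A space is \emph{Boolean} if it satisfies $P\vee\neg P$, and \emph{De Morgan} if it satisfies $\neg P\vee\neg\neg P$.

A space is \emph{set-presented} if there are families of sets $I(a)$ and $C(a,k)\subseteq S$, for $a\in S$ and $k\in I(a)$, such that
\[a\cov U\iff(\exists k\in I(a))\ C(a,k)\subseteq U.\]
Call $U$ a \emph{cover} if $S\cov U$. The space is \emph{compact} if every cover includes a finitely enumerable one. It is \emph{proper} if every cover is inhabited, as is the case when $S$ has a point. It is \emph{open} if there is a set $\Pos\subseteq S$ such that $U\cov U\cap\Pos$ for all $U$, and $U$ meets $\Pos$ whenever $\sat U$ does.

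The following notions isolate what we need from these properties. Call $S$ \emph{set-compact} if there is a set $\mathcal C$ of covers such that every cover includes a member of $\mathcal C$. Say that a set $Q\subseteq\Omega$ \emph{bounds} a subset $V$ of $S$ if, for all $p\in\Omega$,
\[V\cov U_p\ \Longrightarrow\ (\exists q\in Q)(q\subseteq p\ \&\ V\cov U_q).\]
Call $S$ \emph{tame} if some set bounds $S$, and \emph{locally tame} if some set bounds all the singletons $\{a\}\subseteq S$.

\begin{lem}[CZF]\label{tame}
Set-presented spaces and compact spaces are set-compact. Set-compact spaces, open spaces and proper spaces are tame. Set-presented spaces and open spaces are locally tame.
\end{lem}

\proof In a compact space the finitely enumerable covers form a set. Let $S$ be set-presented, and let $F$ be a set of total relations from $S$ to $\{(a,k):a\in S,\,k\in I(a)\}$ as given by Fullness. For $R\in F$ let $C_R$ be the union of the sets $C(a,k)$ with $(a,k)$ in the range of $R$. If $U$ is a cover, the relation $\{(a,(a,k)):C(a,k)\subseteq U\}$ is total, so it includes some $R\in F$. Then $C_R$ is a cover included in $U$. Hence we may take for $\mathcal C$ the set of those $C_R$ that are covers.

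For $C\subseteq S$ let $q_C\equiv\{0:C\mbox{ is inhabited}\}$. Then $C\subseteq U_p$ iff $q_C\subseteq p$. So $\{q_C:C\in\mathcal C\}$ bounds a set-compact space, and the set of all $q_{C(a,k)}$ bounds the singletons of a set-presented space. A proper space is bounded by $\{\{0\}\}$. In an open space $V\cov U_p$ iff $q_{V\cap\Pos}\subseteq p$, so any set containing $q_{V\cap\Pos}$ bounds $V$.
\enproof

\section{{\normalsize A Kripke model of the uniformity principle}}\label{model}

The metatheory is ZFC. For each ordinal $i$, let $T_i$ be the monoid of finite words over the alphabet $E_i=\omega+i$. Let $M$ be the class of families $u=(u_i)$, with $u_i\in T_i$ empty for all but finitely many $i$, coded as finite functions. It is a monoid under coordinatewise concatenation, with unit $\ep$. Write $r\le u$ if $u=rw$ for some $w$; this $w$ is unique. Two elements with an upper bound have a least upper bound.

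For a set $A$ of ordinals, $M_A$ is the set of those $u$ that are empty outside $A$, and $u_A$ is the projection of $u$ to $M_A$. Thus $u=u_Au'$, where $u'$ is empty on $A$. We identify $T_i$ with $M_{\{i\}}$.

The monoid $M$ acts on pairs $(A,f)$, with $f$ a function on $M_A$, by
\[(A,f)u\equiv(A,\ r\mapsto f(u_Ar)).\]
\emph{Names} are defined by recursion on rank. The pair $x=(A,f)$ is a name, with \emph{support} $A$, if each $f(r)$ is a set of names with supports included in $A$, and $zw\in f(rw)$ whenever $z\in f(r)$ and $w\in M_A$. We put $\el(x)\equiv f(\ep)$. An \emph{$A$-name} is a name whose support is included in $A$. The following facts are immediate.
\begin{itemize}
\item $xu$ is a name with the same support as $x$, and $(xu)v=x(uv)$.
\item If $z\in\el(x)$ then $zu\in\el(xu)$.
\item If $x$ is an $A$-name then $xu=xu_A$, and the members of $\el(xu)$ are $A$-names of smaller rank than $x$.
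\end{itemize}

Every set $G$ of pairs $(r,z)$, with $r\in M$ and $z$ a name, generates a name $[G]$ such that
\begin{equation}\label{gen}
\el([G]u)=\{zw:(r,z)\in G,\ rw=u\}\qquad\mbox{for all }u\in M.
\end{equation}
Its support is the least $A$ such that all the $r$ lie in $M_A$ and all the $z$ are $A$-names. Its function is given by the right side of (\ref{gen}) for $u\in M_A$, and the equation for other $u$ follows from $u=u_Au'$. For an $A$-name $x$ we put
\[x^A\equiv\{(r,z):r\in M_A,\ z\in\el(xr)\},\]
so that $\el([x^A]u)=\el(xu)$ for all $u$.

Define $x\approx y$ to mean that, for every $u$, each member of $\el(xu)$ is $\approx$ to a member of $\el(yu)$, and conversely. This is a legitimate recursion on rank, because $u$ may be restricted to $M_A$ when $x,y$ are $A$-names. The relation $\approx$ is an equivalence, and it is preserved by the action.

If $\theta$ is a formula with names as parameters, $\theta u$ results from replacing each parameter $y$ by $yu$. We define:
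\[\begin{array}{lcl}
\Vdash x=y&\mbox{iff}&x\approx y;\\
\Vdash x\in y&\mbox{iff}&x\approx z\mbox{ for some }z\in\el(y);\\
\Vdash\theta\to\eta&\mbox{iff}&\mbox{for all }u,\ \Vdash\theta u\mbox{ implies }\Vdash\eta u;\\
\Vdash\forall x\,\theta(x)&\mbox{iff}&\Vdash(\theta u)(x)\mbox{ for all }u\mbox{ and all names }x.
\end{array}\]
The clauses for $\bot,\wedge,\vee,\exists$ are the classical ones. This is forcing at the root of a Kripke model $\MM$ on $(M,\le)$, in which every node carries all the names and the transition from $r$ to $rw$ is $x\mapsto xw$. So intuitionistic logic with equality is sound, and forcing is \emph{persistent}: $\Vdash\theta$ implies $\Vdash\theta u$.

Note that $\Vdash(\forall z\in x)\theta(z)$ iff $\Vdash(\theta u)(z)$ for all $u$ and all $z\in\el(xu)$. To force a sentence $\forall\vec x(\theta\to\eta)$ without parameters, it suffices to show that $\Vdash\theta$ implies $\Vdash\eta$ for all names $\vec x$.

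Pairs are named by $[\{(\ep,x),(\ep,y)\}]$. This gives names $\langle x,y\rangle$ for ordered pairs, with $\langle x,y\rangle u=\langle xu,yu\rangle$. For a set $j$, the name $\check\jmath\equiv[\{(\ep,\check k):k\in j\}]$ has empty support, and $\check\jmath\approx\check k$ iff $j=k$.

\begin{lem}\label{wit}
Let $x$ be an $A$-name, and let $\theta(z,y)$ have arbitrary parameters. Suppose that each $(r,z)\in x^A$ is assigned a non-empty set $W(r,z)$ of names $y$ with $\Vdash(\theta r)(z,y)$. Let $b\equiv[\{(r,y):(r,z)\in x^A,\ y\in W(r,z)\}]$. Then
\[\Vdash(\forall z\in x)(\exists y\in b)\theta(z,y)\ \wedge\ (\forall y\in b)(\exists z\in x)\theta(z,y).\]
\end{lem}

\proof Let $u=u_Au'$ and $z\in\el(xu)=\el(xu_A)$. Pick $y\in W(u_A,z)$. Then $yu'\in\el(bu)$ and $zu'=z$, so $\Vdash(\theta u)(z,yu')$ by persistence. Conversely, a member of $\el(bu)$ has the form $yw$ with $y\in W(r,z)$ and $rw=u$. Then $zw\in\el(xu)$ and $\Vdash(\theta u)(zw,yw)$.
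\enproof

\begin{thm}\label{ismodel}
$\MM$ is a model of CZF$^\sharp$.
\end{thm}

\proof Extensionality holds by the definition of $\approx$. Pairing was noted above, and $\check\omega$ witnesses Infinity. The union of an $A$-name $x$ is named by $[\{(r,z):(r,y)\in x^A,\ z\in\el(y)\}]$. If the premise of Set Induction for $\theta$ is forced, induction on the rank of $x$ shows that $\Vdash(\theta u)(x)$ for all $u$.

\emph{Separation.} Let $x$ and the parameters of $\theta$ be $A$-names, and let $y$ be $(A,\ r\mapsto\{z\in\el(xr):\ \Vdash(\theta r)(z)\})$. This is a name by persistence. Since $xu=xu_A$ and $\theta u=\theta u_A$, we have $\el(yu)=\{z\in\el(xu):\ \Vdash(\theta u)(z)\}$ for every $u$.

\emph{Strong Collection.} If $\Vdash(\forall z\in x)\exists y\,\theta$, Collection in ZFC provides sets $W(r,z)$ to which Lemma \ref{wit} applies.

\emph{Subset Collection.} Let $x,y$ be $A$-names. Put $Y\equiv\bigcup_{r\in M_A}\el(yr)$, $N\equiv\{[G]:G\subseteq M_A\times Y\}$ and $c\equiv[M_A\times N]$. The members of $N$ are $A$-names, so $N\subseteq\el(cu)$ for every $u$. Suppose $\Vdash(\forall z\in xu)(\exists t\in yu)\theta(z,t)$, where $\theta$ has any parameters. In Lemma \ref{wit}, applied to $xu$, we may take all the $W(r,z)$ to be subsets of $Y$. The resulting $b$ lies in $N$, hence in $\el(cu)$.

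\emph{REA.} Let $x$ be an $A$-name, and let $\lambda$ be an uncountable regular cardinal such that $x$, $A$ and $M_A$ are hereditarily of size less than $\lambda$. Let $N$ be the set of all $A$-names that are hereditarily of size less than $\lambda$. It is closed under the action, and $\el(y)\subseteq N$ for $y\in N$. For $R\equiv[M_A\times N]$ we thus have $\el(Ru)=N$ for all $u$, and it is forced that $R$ is transitive and contains $x$. Let $y\in N$ and $\Vdash(\forall z\in y)(\exists t\in Ru)\theta$. In Lemma \ref{wit} take each $W(r,z)$ to be a singleton included in $N$. As $|y^A|<\lambda$, the resulting $b$ lies in $N$. So $R$ is forced to be regular.

\emph{PA.} Call a name \emph{free} if it has the form $B=[\{(r_j,\check\jmath):j\in J\}]$, for a family $(r_j)_{j\in J}$ in $M$. For any names $y_j$, the name $F\equiv[\{(r_j,\langle\check\jmath,y_j\rangle):j\in J\}]$ is forced to be a function with domain $B$, because $r_jw=u$ determines $w$. If $\Vdash(\forall z\in B)\exists y\,\theta$, choose $y_j$ with $\Vdash(\theta r_j)(\check\jmath,y_j)$; then $F$ is a choice function for $\theta$. Moreover $Bu$ is $\approx$ to a free name: keep those $j$ for which $r_j$ and $u$ have a least upper bound $ur_j'$, and use the family $(r_j')$. So free names are forced to be bases. Given an $A$-name $x$, take $J=x^A$, with $r_j=r$ and $y_j=z$ for $j=(r,z)$. Then $F$ is forced to map $B$ onto $x$.

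\emph{GUP.} Let $\Vdash\forall x(\exists y\in I)\theta(x,y)$, and suppose that no $y\in\el(I)$ has $\Vdash\forall x\,\theta(x,y)$. For each $y\in\el(I)$ choose $u_y\in M$ and a name $x_y$, with support $A_y$, such that $\not\Vdash(\theta u_y)(x_y,yu_y)$. Take $i$ outside the supports of $I$ and of the parameters of $\theta$, and so large that there are distinct letters $e_y\in E_i$ for $y\in\el(I)$. Put
\[x\equiv[\{(e_yu_yr,z):y\in\el(I),\ (r,z)\in x_y^{A_y}\}].\]
Distinct letters of $E_i$ have no upper bound in $M$, so (\ref{gen}) gives $xe_yu_y\approx x_y$. By hypothesis $\Vdash\theta(x,y)$ for some $y\in\el(I)$. Now $e_y$ fixes $y$ and the parameters of $\theta$. Persistence along $e_yu_y$ therefore gives $\Vdash(\theta u_y)(x_y,yu_y)$, a contradiction.
\enproof

\section{{\normalsize Formal spaces satisfying an arbitrary law}}\label{laws}

The idea is that any given space depends on only a set of coordinates. A further coordinate can carry a Kripke countermodel to the law, and the space is unable to detect it.

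Fix names for a set $S$ and for the parameters of a formula $\cov$, such that $S$ is forced to be a formal space. Fix also a name $Q$. Let $A$ include the supports of all these names, let $i\notin A$, and put $T\equiv T_i$.

In this section $a,b$ denote names living at the node under consideration. That is, $u\Vdash\theta(a)$ abbreviates $\Vdash(\theta u)(a)$, where all the other parameters are moved by $u$. Persistence says that $u\Vdash\theta(a)$ implies $uv\Vdash\theta(av)$. The members of $\el(Su)$ are $A$-names, and $T$ fixes every $A$-name. So if $a\in\el(Su)$ and the parameters of $\theta$ are $A$-names, then
\begin{equation}\label{fresh}
u\Vdash\theta(a)\iff uv\Vdash\theta(a)\qquad\mbox{for all }v\in T.
\end{equation}
We write $Z_0(u,a)$ for $u\Vdash a\cov\emptyset$. For an up-set $X$ of $T$, let $p_X\equiv[\{(t,\check0):t\in X\}]$. This names a truth value, and $u\Vdash0\in p_X$ iff $u_i\in X$.

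\begin{lem}\label{generic}
\begin{itemize}
\item[$i.$] Let $C$ be an $A$-name, and let $V$ be a name with $\el(Vr)=\emptyset$ for all $r\in M_A$. If $\Vdash C\subseteq V$, then $\Vdash C=\emptyset$.
\item[$ii.$] Let $u_i\notin X$, and let $V$ be $S$, or $\{a\}$ with $a\in\el(Su)$. If $u$ forces that $Q$ bounds $V$ and that $V\cov U_{p_X}$, then $u\Vdash V\cov\emptyset$.
\end{itemize}
\end{lem}

\proof $i.$ For every $u$ we have $\el(Cu)=\el(Cu_A)$, and this set is empty because $\el(Vu_A)$ is.

$ii.$ There is $q\in\el(Qu)$ such that $\Vdash q\subseteq p_Xu$ and, at the node $u$, $V\cov U_q$. This $q$ is an $A$-name. For $r\in M_A$ we have $(ur)_i=u_i\notin X$, so $\el(p_Xur)=\emptyset$. By $i$, $\Vdash q=\emptyset$.
\enproof

Consider an ordinary first-order Kripke model on the tree $T$, with non-empty increasing domains $D_t$ and forcing relation $\models$. Put $D\equiv[\{(t,\check d):d\in D_t\}]$. For each predicate letter $R$, let $\hat R$ be the name generated by the pairs $(t,\check s)$, where $s$ is a tuple from $D_t$ with $t\models R(s)$. Inside $\MM$ we obtain a structure in $S$, with domain $D$, by interpreting $R(\vec d)$ as $\sat\{a\in S:\vec d\in\hat R\}$. We omit the checks on elements of the domains.

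\begin{lem}\label{fo}
Suppose it is forced that $Q$ bounds all singletons of $S$. For all $u\in M$, $a\in\el(Su)$ and formulas $\psi$ with parameters from $D_{u_i}$,
\[u\Vdash a\in\val\psi\iff u_i\models\psi\ \mbox{ or }\ Z_0(u,a).\]
\end{lem}

\proof We use induction on $\psi$. The cases of $\bot$ and $\wedge$ are clear. Values are saturated, so $Z_0(u,a)$ always implies the left side.

Let $\psi$ be $R(\vec d)$, $\chi\vee\chi'$ or $\exists x\chi(x)$. Then $\val\psi=\sat W$, where $W$ is respectively $\{a\in S:\vec d\in\hat R\}$, $\val\chi\cup\val{\chi'}$ or $\bigcup_{d\in D}\val{\chi(d)}$. Let $X\equiv\{t\ge u_i:t\models\psi\}$. By the induction hypothesis, for all $v\ge u$ and $b\in\el(Sv)$,
\[v_i\in X\ \Longrightarrow\ v\Vdash b\in W\ \Longrightarrow\ v_i\in X\mbox{ or }Z_0(v,b).\]
The first implication gives the direction from right to left. The second gives $u\Vdash W\cov U_{p_X}$. So $u\Vdash a\in\val\psi$ implies $u\Vdash a\cov U_{p_X}$, and Lemma \ref{generic} yields $u_i\in X$ or $Z_0(u,a)$.

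Let $\psi$ be $\chi\to\chi'$. If $u_i\models\psi$, the induction hypothesis gives $u\Vdash\val\chi\subseteq\val{\chi'}$, so $u\Vdash\val\psi=S$. Suppose that $u_i\not\models\psi$ and $u\Vdash a\in\val\psi$. Choose $v\in T$ with $u_iv\models\chi$ and $u_iv\not\models\chi'$. Then $uv\Vdash a\in\val\chi$, and hence $uv\Vdash a\in\val{\chi'}$. So $Z_0(uv,a)$ holds, and by (\ref{fresh}) so does $Z_0(u,a)$.

Let $\psi$ be $\forall x\chi(x)$. If $u_i\models\psi$, the induction hypothesis again gives $u\Vdash\val\psi=S$. Otherwise choose $v\in T$ and $d\in D_{u_iv}$ with $u_iv\not\models\chi(d)$. If $u\Vdash a\in\val\psi$, then $uv\Vdash a\in\val{\chi(d)}$. This gives $Z_0(uv,a)$, and so $Z_0(u,a)$.
\enproof

For a compact or proper space we have no control over the covers of individual basic opens. For finite frames, a suitable unravelling makes such control unnecessary.

Let $K$ be a finite poset with a least element. Define $\pi:T\to K$ by recursion, sending $\ep$ to the least element. If $\pi(t)$ is maximal, let $\pi(te)=\pi(t)$ for all letters $e$. Otherwise let the values $\pi(te)$, $e\in E_i$, be exactly the points \emph{strictly} above $\pi(t)$. Then $\pi$ is monotone, and every $c\ge\pi(t)$ is of the form $\pi(tv)$.

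The up-sets of $K$ form a Heyting algebra, in which $c\in\neg\neg W$ iff all maximal points above $c$ lie in $W$. For an up-set $W$, let $\overline W$ stand for the term $\sat U_{p_X}$, where $X=\pi^{-1}(W)$. The next lemma makes no assumption on the space $S$.

\begin{lem}\label{prop}
It is forced that $W\mapsto\overline W$ preserves $\bot$, $\vee$, $\wedge$ and $\to$.
\end{lem}

\proof Let $g\equiv p_{T\setminus\{\ep\}}$, and let $\gamma(x,p)$ be the formula $x\cov U_p$. For $a\in\el(Su)$, write $Z_1(u,a)$ for $\Vdash(\gamma u)(a,g)$. Note that $g$ is \emph{not} moved by $u$ here. This relation has the following properties.
\begin{itemize}
\item[(a)] $Z_1(u,a)$ iff $Z_1(uv,a)$, for $v\in T$. Indeed $\gamma uv=\gamma u$.
\item[(b)] $Z_1(u,a)$ implies $Z_1(uv,av)$, for $v\in M$. To see this, use persistence along $v_A$, which fixes $g$.
\item[(c)] $Z_1(u,b)$ follows from $Z_0(u,b)$. It also follows from $Z_1(u,a)$ together with $u\Vdash b\cov\{a\}$.
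\end{itemize}
We claim that, for $a\in\el(Su)$ and $c\equiv\pi(u_i)$,
\begin{equation}\label{three}
u\Vdash a\in\overline W\iff c\in W,\ \mbox{ or }\ Z_0(u,a),\ \mbox{ or }\ (c\in\neg\neg W\mbox{ and }Z_1(u,a)).
\end{equation}

Let $X=\pi^{-1}(W)$, and suppose that $u\Vdash a\in\overline W$ and $c\notin W$. If $c\notin\neg\neg W$, choose $v\in T$ such that $\pi(u_iv)$ is a maximal point outside $W$. Then $p_Xuv\approx\check\emptyset$, which gives $Z_0(uv,a)$ and hence $Z_0(u,a)$. If $c\in\neg\neg W$, choose $v\in T$ such that $\pi(u_iv)$ is maximal among the points outside $W$. This point is not maximal in $K$, so $\pi$ sends every proper extension of $u_iv$ into $W$. Therefore $p_Xuv\approx g$. This gives $Z_1(uv,a)$, and $Z_1(u,a)$ follows by (a).

For the converse, only the case where $c\in\neg\neg W\setminus W$ and $Z_1(u,a)$ needs proof. We use downward induction on $c$, for all $u$ and $a$ at once. At the node $u$ the element $a$ is covered by $U_g$, and hence by $\{a\}\downarrow U_g$. Every member $b$ of the latter set satisfies $b\cov\{a\}$ and $0\in g$. It is therefore enough to show that $uv\Vdash b\in\overline W$ whenever $b\in\el(Suv)$, $uv\Vdash b\cov\{av\}$ and $v_i\neq\ep$. As $c$ is not maximal, $\pi(u_iv_i)$ is strictly above $c$, and it lies in $\neg\neg W$. By (b) and (c) we have $Z_1(uv,b)$. The induction hypothesis applies, and (\ref{three}) is proved.

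Preservation of $\bot$ and $\vee$ is immediate from the definition. Preservation of $\wedge$ follows from (\ref{three}), since $W\subseteq\neg\neg W$ and $\neg\neg$ commutes with intersection. Consequently $\Vdash\overline{W\to W'}\subseteq\overline W\to\overline{W'}$.

For the other inclusion, let $u\Vdash a\in\overline W\to\overline{W'}$, and let $c=\pi(u_i)$. By (\ref{three}) we may assume that $c\notin W\to W'$ and that $Z_0(u,a)$ fails. There is then at least one $c'\ge c$ in $W\setminus W'$. For any such $c'$, choose $v\in T$ with $\pi(u_iv)=c'$. Then $uv\Vdash a\in\overline W$, so $uv\Vdash a\in\overline{W'}$. By (\ref{three}), (\ref{fresh}) and (a), we get $Z_1(u,a)$ and $c'\in\neg\neg W'$. In particular no such $c'$ is maximal, which means that $c\in\neg\neg(W\to W')$. Now (\ref{three}) gives $u\Vdash a\in\overline{W\to W'}$.
\enproof

\begin{thm}\label{main}
Let $\varphi$ be a sentence that is not provable in intuitionistic predicate logic. The following hold in the model $\MM$ of CZF$^\sharp$.
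\begin{itemize}
\item[$i.$] Every locally tame formal space that satisfies $\varphi$ is trivial. This applies to all set-presented spaces and all open spaces.
\item[$ii.$] If $\varphi$ is propositional, every tame formal space that satisfies $\varphi$ is trivial. This applies also to all compact spaces, all proper spaces and all spaces with a point.
\end{itemize}
\end{thm}

\proof Take names for which the hypotheses are forced, including a name $Q$ for the bounding set, and choose $A$ and $T$ as above. We must show that $\Vdash S\cov\emptyset$. The particular cases then follow from Lemma \ref{tame}.

$i.$ By Kripke's completeness theorem \cite{TvD}, $\varphi$ fails at the root of a Kripke model on a countable frame. Map $T$ to this frame, root to root, so that the immediate successors of each node are sent onto the cone above its image. Pulling back gives a Kripke model on $T$ with $\ep\not\models\varphi$. Since $S$ is forced to satisfy $\varphi$, we have $\Vdash\val\varphi=S$ in the associated structure. By Lemma \ref{fo}, $Z_0(u,a)$ holds for all $u\in M_A$ and $a\in\el(Su)$. Both $\el(Su)$ and $Z_0(u,a)$ depend on $u$ only through $u_A$. Hence $\Vdash S\cov\emptyset$.

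$ii.$ By the finite model property there is a finite rooted poset $K$, with a valuation $P\mapsto W_P$ in its up-sets, such that the value $W$ of $\varphi$ omits the root. Interpret each letter $P$ in $Sat(S)$ by $\overline{W_P}$. By Lemma \ref{prop}, $\Vdash\val\varphi=\overline W$. So $\Vdash S\cov U_{p_X}$ for $X=\pi^{-1}(W)$. As $\ep\notin X$, Lemma \ref{generic} gives $\Vdash S\cov\emptyset$.
\enproof

\begin{cor}\label{iff}
For a first-order sentence $\varphi$, the following are equivalent.
\begin{itemize}
\item[$i.$] $\varphi$ is provable in intuitionistic predicate logic.
\item[$ii.$] CZF proves that some non-trivial set-presented formal space satisfies $\varphi$.
\item[$iii.$] CZF$^\sharp$ proves that some non-trivial set-presented (equivalently, inductively generated) formal space satisfies $\varphi$.
\end{itemize}
\end{cor}

\proof The one-point space shows that $i$ implies $ii$. Clearly $ii$ implies $iii$, and $iii$ implies $i$ by Theorem \ref{main}.
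\enproof

A space is proper exactly when its map to the one-point space is a surjection, that is, when $p\mapsto\sat U_p$ is injective. Proper spaces are non-trivial, so Barr's theorem fails in a strong form.

\begin{cor}\label{barr}
CZF$^\sharp$ cannot prove that the one-point space is the image of a Boolean formal space, or of a formal space satisfying any other given propositional law that is not intuitionistically provable.
\end{cor}

\begin{remark}
Some hypothesis on $S$ is needed in Theorem \ref{main}, since the double-negation space is Boolean and non-trivial.

Part $ii$ does not extend to first-order laws. Let $S=\{0,1\}$, with $1\cov U$ iff $1\in U$, and $0\cov U$ iff $\neg\neg(U\mbox{ is inhabited})$. This space is compact and has the point $\{1\}$. Its saturated subsets correspond to pairs of truth values $p\subseteq q$ with $q$ stable under $\neg\neg$, and $(p,q)^{**}=(q,q)$. So $^{**}$ commutes with intersections, and $S$ satisfies $\forall x\neg\neg R(x)\to\neg\neg\forall xR(x)$, which is not intuitionistically provable.

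Friedman and \v S\v cedrov \cite{FrS} showed that, with full separation, the first-order logic of a set theory exceeds intuitionistic logic. There is no conflict with part $i$: their quantifiers range over the universe, whereas a structure may have any inhabited set as its domain.
\end{remark}

\section{{\normalsize Boolean and De Morgan formal spaces}}\label{DeM}

We first remove the decidability condition from \cite[Theorem 4.4]{Curi}, keeping the full generality of that theorem. One more application of uniformity is all that is needed.

\begin{prop}[GUP]\label{nodec}
No non-trivial De Morgan formal space can be proved to be set-presented in CZF$^*$ or in CTT$^*$.
\end{prop}

\proof Assume GUP, let $S$ be De Morgan and set-presented, and let $a\in S$. For every $p$ there is $k\in I(a)$ with $C(a,k)\subseteq U_p^*\cup U_p^{**}$. By GUP one $k$ works for all $p$. Let $b\in C(a,k)$. By GUP with a two-element index set, either $b\in U_p^*$ for all $p$, or $b\in U_p^{**}$ for all $p$. Taking $p$ true in the first case and false in the second, we get $b\cov\emptyset$. Hence $a\cov\emptyset$, and $S$ is trivial.

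The uniform variable ranges over propositions in both applications. So they are also instances of the type-theoretic principle stated in \cite[Appendix]{Curi}.
\enproof

In set theory one can identify the exact obstruction. Let $\Omega_{\neg\neg}$ be the class of those $p\in\Omega$ for which $\neg\neg(0\in p)$ implies $0\in p$.

\begin{thm}[CZF]\label{exact}
The following are equivalent.
\begin{itemize}
\item[$i.$] There is a non-trivial set-presented De Morgan formal space.
\item[$ii.$] There is a non-trivial compact De Morgan formal space.
\item[$iii.$] $\Omega_{\neg\neg}$ is a set.
\end{itemize}
\end{thm}

\proof A space $S$ as in $i$ or $ii$ is set-compact, say by $\mathcal C$. For each $C\in\mathcal C$, Fullness gives a set of total relations from $C$ to $\{0,1\}$ such that every total relation includes one of them. Gather such sets by Strong Collection, and let $\mathcal B$ consist of the inverse images of $1$ under all these relations. Then $\mathcal B$ is a set of subsets of $S$ with the following property: if $C\in\mathcal C$ and $C\subseteq V_0\cup V_1$, there is $B\in\mathcal B$ with $B\subseteq V_1$ and $C\subseteq V_0\cup B$.

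Let $p\in\Omega$. Since $U_p^*\cup U_p^{**}$ is a cover, there is $B\in\mathcal B$ with $B\subseteq U_p^{**}$ and $S\cov U_p^*\cup B$. If $0\notin p$, then $U_p^{**}\cov\emptyset$, so $B\cov\emptyset$. Conversely, let $B\cov\emptyset$. Then $0\in p$ would give $U_p^*\cov\emptyset$ and hence $S\cov\emptyset$, so $0\notin p$. Thus the negation of $p$ belongs to the set
\[\{\,\{0:B\subseteq\sat\emptyset\}:B\in\mathcal B\,\}.\]
Every member of $\Omega_{\neg\neg}$ is a negation, so $iii$ follows by bounded separation.

For the converse we use Stone's construction, as in \cite{J80} and \cite[Proposition 4.8]{Curi}. Take as base the Boolean algebra $\Omega_{\neg\neg}$, and let $a\cov U$ iff $a\le\bigvee F$ for some finitely enumerable $F\subseteq U$. This space is non-trivial, compact and set-presented. The set $U^*$ consists of the elements disjoint from all members of $U$. Given $U$, put $b\equiv\neg\neg\bigcup U$. Then $\neg b\in U^*$. Each member of $U^*$ is disjoint from $\bigcup U$, and hence from $b$, so $b\in U^{**}$. As $b\vee\neg b$ is the top of the Boolean algebra, $U^*\cup U^{**}$ is a cover.
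\enproof

By Exponentiation, $iii$ is equivalent to the \emph{negative powerset axiom}, which says that the $\neg\neg$-stable subsets of any set form a set. Rathjen \cite{R12} proved that CZF with this axiom, and CZF with the powerset axiom, both have the proof-theoretic strength of Power Kripke--Platek set theory KP($\mathcal P$). Boolean spaces are De Morgan, and with powersets the double-negation space is set-presented. We obtain the following.

\begin{cor}
The extension of CZF by the existence of a non-trivial set-presented Boolean formal space has the proof-theoretic strength of KP($\mathcal P$). The same is true with `De Morgan' in place of `Boolean'.
\end{cor}

\begin{remark}
The two existence statements are nevertheless inequivalent. Repeat Section \ref{model} with one-letter alphabets $E_i$. The size of the alphabets was used there only for GUP, so we get a model of CZF+REA+PA+Sep. The monoid is now commutative, so the frame is directed and the one-point space is De Morgan. Let $S$ be Boolean and tame in this model, and choose $A$, $i$ and $g$ as in Section \ref{laws}. If $u\Vdash a\in U_g^*$, then $Z_0(ue,a)$ for the letter $e\in E_i$, and so $Z_0(u,a)$. Hence $\Vdash S\cov U_g$, and $S$ is trivial by Lemma \ref{generic}.
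\end{remark}

\section{{\normalsize The scope of the uniformity principle}}\label{scope}

We now ask for which laws the conclusion of Proposition \ref{nodec} holds in \emph{every} CZF$^*$. By a \emph{logic} we mean a set of propositional formulas that contains the intuitionistic theorems and is closed under modus ponens and substitution. It has the \emph{disjunction property} if it contains $\psi$ or $\chi$ whenever it contains $\psi\vee\chi$.

\begin{thm}[GUP]\label{DP}
Let $\varphi$ be a propositional formula that belongs to no consistent logic with the disjunction property. Then CZF+GUP proves that every set-presented or compact formal space satisfying $\varphi$ is trivial.
\end{thm}

\proof Let $L(\varphi)$ be the least logic containing $\varphi$. Let $\mathcal D$ be the least set of formulas such that
\begin{itemize}
\item[(a)] if $\bot\in L(\varphi)$, then $\varphi\in\mathcal D$;
\item[(b)] if $\psi\vee\chi\in L(\varphi)$ and both $\varphi\wedge\psi$ and $\varphi\wedge\chi$ are in $\mathcal D$, then $\varphi\in\mathcal D$.
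\end{itemize}
The given $\varphi$ is in $\mathcal D$. Otherwise, list all disjunctions, each infinitely often, and put $\varphi_0\equiv\varphi$. If the $n$th disjunction is in $L(\varphi_n)$, conjoin one of its disjuncts to $\varphi_n$ so as to obtain $\varphi_{n+1}\notin\mathcal D$. If it is not, put $\varphi_{n+1}\equiv\varphi_n$. Then $\bigcup_nL(\varphi_n)$ is a consistent logic with the disjunction property.

Let $S$ be set-compact by $\mathcal C$. Every set $x$ codes a valuation, giving the $n$th letter the value $\sat\{a\in S:(n,a)\in x\}$, and all valuations arise in this way. So GUP applies to quantification over valuations $\nu$. By induction on $\varphi\in\mathcal D$ we show that CZF+GUP proves:
\begin{quote}
if $V,W\in Sat(S)$, $S\cov V\cup W$, and $V\subseteq\val\varphi_\nu$ for all $\nu$, then $W=S$.
\end{quote}
The theorem is the case $V=S$, $W=\sat\emptyset$. The hypothesis on $V$ passes from $\varphi$ to each member of $L(\varphi)$, which settles case (a).

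In case (b), for each $\nu$ the set $W\cup(V\cap\val\psi_\nu)\cup(V\cap\val\chi_\nu)$ is a cover, so it includes some $C\in\mathcal C$. By GUP one $C$ serves for all $\nu$. By GUP again, each $a\in C$ lies in $W$, or in $V\cap\val\psi_\nu$ for all $\nu$, or in $V\cap\val\chi_\nu$ for all $\nu$. Strong Collection gives sets $C_1,C_2$ with $C\subseteq W\cup C_1\cup C_2$, such that $C_1\subseteq\val{\varphi\wedge\psi}_\nu$ and $C_2\subseteq\val{\varphi\wedge\chi}_\nu$ for all $\nu$. The induction hypothesis for $\varphi\wedge\psi$ gives $\sat(W\cup C_2)=S$. The one for $\varphi\wedge\chi$ then gives $W=S$.
\enproof

The theorem covers the laws of bounded depth and of bounded width. It also covers every disjunction-free formula that is not intuitionistically provable, because a consistent logic with the disjunction property contains no such formula \cite{Z}.

It does not extend to all laws. Let $\mathcal R$ be the realizability model of CZF+GUP studied in \cite{BM} (see also \cite{L06}). It is built in the effective topos, and its $\omega$ is the natural number object. Hence a scheme holds in $\mathcal R$ if it has a Kleene realizer that works whatever sets of realizers are assigned to its schematic letters. Rose \cite{Rose} showed that the formula
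\[\rho\equiv((\neg\neg\delta\to\delta)\to\neg\neg\delta\vee\neg\delta)\to\neg\neg\delta\vee\neg\delta,\qquad\mbox{where }\delta\equiv\neg P\vee\neg P',\]
is realizable but not intuitionistically provable.

\begin{prop}\label{rose}
In $\mathcal R$ the one-point space, which is non-trivial, compact and set-presented, satisfies $\rho$.
\end{prop}

\proof We recall the usual realizer, to make its uniformity plain. For $k=0,1$ let $b_k$ be an index of the constant function with value $\langle k,0\rangle$, and let $e$ realize the premise of $\rho$. If $\delta$ has no realizer, both $b_k$ realize $\neg\neg\delta\to\delta$, so both values $e\cdot b_k$ exist and select $\neg\delta$. If $\delta$ has a realizer, some $b_k$ realizes $\neg\neg\delta\to\delta$, and $e\cdot b_k$ selects $\neg\neg\delta$. So compute both values in parallel. Answer $\neg\neg\delta$ if one of them selects it, and $\neg\delta$ if both select that.
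\enproof

\section{{\normalsize Dedekind--MacNeille completions}}\label{DMC}

For a partially ordered set $S$, let $R_c(a,U)$ mean that $a$ is below every upper bound of $U$. When $S$ is a Heyting algebra, this is a covering relation whose frame is the Dedekind--MacNeille completion of $S$. Set-presentations of $R_c$ are defined as for coverings.

Coquand suggested that no such covering can be constructively proved to be set-presented. This is confirmed in \cite[Proposition 5.2]{Curi} for posets with an element $a$ that is not least and is \emph{stable}, meaning that $\neg\neg(a\le y)$ implies $a\le y$ for all $y$. For CZF$^\sharp$ no stability is needed.

\begin{thm}\label{mac}
In $\MM$, every poset whose relation $R_c$ is set-presented has at most one element. Hence CZF$^\sharp$ cannot prove that any non-trivial Dedekind--MacNeille covering is set-presented.
\end{thm}

\proof Take names for $S$, for its order, and for the set $\mathcal C$ of all the $C(a,k)$ in a presentation. Let $A$ include their supports, let $i\notin A$, and let $a\in\el(S)$. Put $V\equiv[\{(t,a):t\in T_i,\ t\ne\ep\}]$. Then $\el(Vu)$ is $\{au\}$ if $u_i\ne\ep$, and is empty otherwise.

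We claim that $\Vdash R_c(a,V)$. Let $y\in\el(Su)$ be forced at $u$ to be an upper bound of $V$, and let $e\in E_i$. Then $au\le y$ is forced at $ue$. All the names in this last statement are $A$-names, so it is forced already at $u$.

There is therefore $C\in\el(\mathcal C)$ with $\Vdash C\subseteq V\wedge R_c(a,C)$. By Lemma \ref{generic}.$i$, $\Vdash C=\emptyset$. So $\Vdash R_c(a,\emptyset)$, which says that $a$ is least. Since the names were arbitrary, it holds in $\MM$ that every element of such a poset is least.
\enproof

For arbitrary CZF$^*$, on the other hand, the stability hypothesis cannot be dropped.

\begin{prop}\label{counter}
In $\mathcal R$ there is a Heyting algebra with $0\ne1$ whose Dedekind--MacNeille covering is set-presented.
\end{prop}

\proof Let $\phi_n$ be the $n$th partial recursive function, and let $Q_n$ be the statement $(\exists k\in\omega)\neg(\phi_n(n)\simeq k)$. We first show that $\mathcal R$ satisfies the scheme
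\begin{equation}\label{dnr}
(\forall n\in\omega)((P\to Q_n)\to Q_n)\ \to\ P.
\end{equation}
Let $e$ realize the premise, and let $\iota$ be an index of $k\mapsto\langle k,0\rangle$. Compute from $e$ an index $n$ such that, for all $m$, $\phi_n(m)$ is the first component of $(e\cdot m)\cdot\iota$. Suppose that $\phi_n(n)$ is undefined or does not realize $P$. Then no realizer of $P$ equals $\phi_n(n)$, so $\iota$ realizes $P\to Q_n$. Hence $(e\cdot n)\cdot\iota$ is defined and realizes $Q_n$, and its first component is not $\phi_n(n)$. This contradicts the choice of $n$. So $e\mapsto\phi_n(n)$ realizes (\ref{dnr}).

Now argue in $\mathcal R$. Let $H$ be the Heyting subalgebra of $\Omega$ generated by the truth values $q_n\equiv\{0:Q_n\}$. It is a set. Suppose that $R_c(a,U)$ and $0\in a$, and put $p\equiv\bigcup U$. If $p\subseteq q_n$, then $a\subseteq q_n$, so $Q_n$ holds. By (\ref{dnr}), $0\in p$. Thus $R_c(a,U)$ implies $a\subseteq\bigcup U$, and the converse is clear. Finally, $a\subseteq\bigcup U$ iff $\{y\in H:y=1\ \&\ 0\in a\}\subseteq U$. This is a set-presentation.
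\enproof

\section*{{\normalsize Conclusion}}

The failure of set-presentability found in \cite{Curi} is not special to excluded middle or De Morgan's law. Even with REA, PA, full separation and uniformity, no law beyond intuitionistic logic can be shown to hold in a non-trivial set-presented formal space.

Two questions remain open. We have not proved a type-theoretic version of Theorem \ref{main}. Nor have we determined exactly which laws are excluded by GUP alone: Theorem \ref{DP} gives a sufficient condition, and Proposition \ref{rose} shows that some condition is needed.

\end{document}
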